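\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\Obar}{\overline{\OO}}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Thetabar}{\overline{\Theta}}
\newcommand{\abp}{\mathrm{ab},p}
\newcommand{\cont}{\mathrm{cont}}
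\newcommand{\Dsq}{D^{\square}_{\rhobar}}
\newcommand{\Rsq}{R^{\square}_{\rhobar}}
\newcommand{\Dps}{D^{\mathrm{ps}}_{\Thetabar}}
\newcommand{\Rps}{R^{\mathrm{ps}}_{\Thetabar}}
\newcommand{\Xgen}{X^{\mathrm{gen}}_{G,\Thetabar}}
\newcommand{\Agen}{A^{\mathrm{gen}}_{G,\Thetabar}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfb}{\mathbf b}

\title[Deformation rings for generalised tori]{Local Galois deformation rings
for generalised tori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pa\v{s}k\={u}nas and Quast describing
the deformation rings of a mod $p$ representation of the Galois group of a
$p$-adic field into a generalised torus. It rests on local Tate duality and on
the observation that a representation into such a group amounts to a
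pseudocharacter together with a tuple of units.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and two finite extensions $F$ and $L$ of $\Qp$. We write
$\Gamma_F$ for the absolute Galois group of $F$, and $\OO$, $\varpi$, $k$ for
the valuation ring, a uniformiser and the residue field of $L$. A
\emph{generalised torus} is a smooth affine $\OO$-group scheme $G$ for which
$G^0$ is a torus and $G/G^0$ is finite \'etale. The order of $G/G^0$ may be
divisible by $p$, and $G\to G/G^0$ need not split. Until
Theorem~\ref{main}, where the general case is treated, we suppose that $G^0$ is
split and that $G/G^0$ is constant.

Let $\rhobar:\Gamma_F\to G(k)$ be a continuous representation and let
$\Thetabar$ be its $G$-pseudocharacter (Definition~\ref{def_pc}). Three rings
are attached to these data in \cite{PQ}. For a local artinian $\OO$-algebra $A$
with residue field $k$, let $\Dsq(A)$ be the set of continuous lifts
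$\Gamma_F\to G(A)$ of $\rhobar$, and let $\Dps(A)$ be the set of continuous
$G$-pseudocharacters over $A$ which reduce to $\Thetabar$. The first two rings,
$\Rsq$ and $\Rps$, pro-represent these functors; see
\cite[Theorem 5.4]{quast} for the existence of the latter. Let $\Theta^u$ be
the universal pseudocharacter. The third ring, $\Agen$, represents the functor
on $\Rps$-algebras
\[
\Xgen(A)=\{\rho:\Gamma_F\to G(A)\ :\ \Theta_\rho=\Theta^u\otimes_{\Rps}A\}.
\]

Write $\pi:\Gamma_F\to (G/G^0)(k)$ for the homomorphism induced by $\rhobar$,
$\Gamma_E$ for its kernel and $\Delta=\Gal(E/F)$ for its image. Conjugation
makes the character lattice $M$ of $G^0$ into a $\Delta$-module. We put
\begin{gather*}
r=[F:\Qp]\cdot\rank_{\ZZ}M+\rank_{\ZZ}M_\Delta,\qquad
s=\rank_{\ZZ}M-\rank_{\ZZ}M_\Delta,\\
\mu=(\mu_{p^\infty}(E)\otimes M)^\Delta .
\end{gather*}

\begin{thm}\label{thmA}
The representation $\rhobar$ has a continuous lift $\Gamma_F\to G(\OO')$ with
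finite image, where $\OO'$ is the ring of integers of some finite extension
of $L$.
\end{thm}

\begin{thm}\label{thmB}
There are isomorphisms of $\Rps$-algebras
\[
\Rsq\cong\Rps\br{t_1,\dots,t_s},\qquad
\Agen\cong\Rps[t_1^{\pm1},\dots,t_s^{\pm1}].
\]
In particular, $\Rsq$ is formally smooth and $\Agen$ is smooth over $\Rps$.
\end{thm}

\begin{thm}\label{thmC}
If $\rhobar$ has a continuous lift to $G(\OO)$, then
\[
\Rps\cong\OO\br{(\Gamma_E^{\abp}\otimes M)^\Delta}
\cong\OO[\mu]\br{x_1,\dots,x_r},
\]
where $\Gamma_E^{\abp}$ is the largest abelian pro-$p$ quotient of $\Gamma_E$.
Consequently, $\Rsq\cong\OO[\mu]\br{x_1,\dots,x_{r+s}}$, and
$r+s=([F:\Qp]+1)\cdot\rank_{\ZZ}M$.
\end{thm}

These results are due to Pa\v{s}k\={u}nas and Quast
\cite[Theorems 1.1, 1.3, 1.4, 1.5]{PQ}, who use them in \cite{PQ2} to treat
generalised reductive groups. Together they make up the main theorem
\cite[Theorem 9.3]{PQ}, which is Theorem~\ref{main} below. Our contribution is
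the proof, which uses no result of \cite{PQ}. It yields two small refinements:
the lift in Theorem~\ref{thmA} has finite image, and the isomorphisms in
Theorem~\ref{thmB} do not require a lift over $\OO$.

\subsection{Arithmetic setting}
If $G=\mathbb G_m$ then dividing by a fixed lift turns a deformation into a
character $\Gamma_F^{\abp}\to 1+\mm_A$. In general, as observed in \cite{PQ},
the same operation produces a $1$-cocycle with values in $\Hom(M,1+\mm_A)$. The
functor of cocycles is represented there for an abstract group, by means of an
explicit form of Shapiro's lemma. The result is then applied to the Weil group
$W_{E/F}$, combined with Langlands' computation of $H_1(W_{E/F},M)$ in
\cite{langlands}, and transferred to the profinite completion.

We work with $\Gamma_F$ throughout, and express everything in terms of the
single discrete module $W=\Hom(M,\Qp/\Zp)$. A few lines of local duality give
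\begin{equation}\label{two_facts}
H^1(\Gamma_F,W)^\vee\cong(\Gamma_E^{\abp}\otimes M)^\Delta,\qquad
H^2(\Gamma_F,W)=0 .
\end{equation}
Both facts are classical. The first is a pro-$p$ form of the Langlands
correspondence for tori, compare \cite{langlands, birkbeck}, and the second
goes back to Tate. The introduction of \cite{PQ} points out that restricting
cocycles to $\Gamma_E$ loses information. After dualising, this difficulty
disappears, because $\Zp(1)$ has no non-zero $\Gamma_E$-invariants.

\subsection{Abstract setting}
In \cite{PQ} pseudocharacters are identified with a GIT quotient, following
Emerson--Morel \cite{EM}, and that quotient is computed as an fpqc
sheafification of $H^1$. We replace these steps by one explicit bijection,
$\rho\mapsto(\Theta_\rho,u(\rho))$. Here $u(\rho)\in(A^\times)^s$ consists of
the values of $s$ monomials at $(\rho(\sigma_1),\dots,\rho(\sigma_d))$, and the
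$\sigma_i$ represent the elements of $\Delta$. Theorem~\ref{thmB} follows at
once. The same monomials cut out a complement to the coboundaries in
$Z^1(\Gamma_F,W)$, and this reduces Theorem~\ref{thmC} to the first half of
\eqref{two_facts}.

The idea of rebuilding a representation from its pseudocharacter by adjoining
group elements to a fixed tuple is V.~Lafforgue's
\cite[Proposition 11.7]{lafforgue}; an infinitesimal version appears in
\cite[Theorem 4.10]{BHKT}. For a generalised torus it can be carried out over
every ring and without geometric invariant theory. That the $s$ extra variables
correspond to a basis of the kernel of $M\to M_\Delta$ is already in
\cite[Section 4]{PQ}.

\subsection{Producing a lift}
The lift in \cite{PQ} is obtained from the flatness of $\Rsq$ over $\OO$. This
is proved by computing $\dim\Rsq/\varpi$ and comparing it with Mazur's
presentation through the Euler characteristic formula. We show instead that the
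obstruction to lifting lies in a group which vanishes by the second half of
\eqref{two_facts}. This is Tate's argument for lifting projective
representations \cite[\S6]{serre_wt1}, applied to a kernel that is abelian but
not necessarily central.

\subsection{Overview by section}
Section~\ref{sec_tori} constructs the monomials. They are applied to
pseudocharacters in Section~\ref{sec_pc} and to cocycles in
Section~\ref{sec_Z1}. These three sections use nothing about $\Gamma_F$ except
that it is profinite. Section~\ref{sec_duality} establishes \eqref{two_facts},
and Section~\ref{sec_def} deduces the theorems.

\subsection{Notation}
We abbreviate $\Gamma=\Gamma_F$ and $T=G^0$, so that $T(A)=\Hom(M,A^\times)$.
For an abelian group $V$, we let $\Gamma$ act on $\Hom(M,V)$ through $\pi$ by
$(\gamma t)(m)=t(\gamma^{-1}m)$. For $V=A^\times$ this is the conjugation
action. The group $\Delta$ acts diagonally on tensor products. The subgroup
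$I_\Delta M\subseteq M$ generated by all $m-\delta m$ is the kernel of
$M\to M_\Delta$, so it is free of rank $s$.

We write $\Aa_\OO$ for the category of local artinian $\OO$-algebras with
residue field $k$, $\OO(X)$ for the coordinate ring of an affine scheme $X$,
$\OO[\,\cdot\,]$ and $\OO\br{\,\cdot\,}$ for group algebras and completed group
algebras, and $(-)^\vee$ for the Pontryagin dual. Invariants under $T$ are
taken scheme-theoretically. A representation is a group homomorphism, and is
assumed to be continuous only when we say so. It is \emph{admissible} if its
composition with $G\to G/G^0$ is $\pi$.

\section{Generalised tori}\label{sec_tori}

As $G$ is smooth, $G(\OO)\to G(k)$ is surjective. We may therefore fix a
locally constant map
\[
\Gamma\to G(\OO),\quad \gamma\mapsto g_\gamma,\qquad
g_\gamma\equiv\rhobar(\gamma)\pmod{\varpi}.
\]
The fibre of $G\to G/G^0$ over $\pi(\gamma)$ is $G_\gamma=Tg_\gamma$. For
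$\bg=(\gamma_1,\dots,\gamma_n)\in\Gamma^n$ let
$G_{\bg}=G_{\gamma_1}\times\dots\times G_{\gamma_n}$. This is an open and
closed subscheme of $G^n$, stable under simultaneous conjugation by $T$. The
monomials
\[
e_{\bfm}(t_1g_{\gamma_1},\dots,t_ng_{\gamma_n})=\prod_{i=1}^n t_i(m_i),
\qquad \bfm=(m_1,\dots,m_n)\in M^n,
\]
identify $\OO(G_{\bg})$ with the group algebra $\OO[M^n]$. Since
$tg_\gamma t^{-1}=t\,(\gamma t)^{-1}g_\gamma$ for $t\in T(A)$, we have
\[
e_{\bfm}(txt^{-1})=t(w_{\bg}(\bfm))\,e_{\bfm}(x),\quad\text{where}\quad
w_{\bg}(\bfm)=\sum_{i=1}^n(m_i-\gamma_i^{-1}m_i)\in I_\Delta M .
\]
Thus the monomials form a basis of weight vectors, and
\begin{equation}\label{invariants}
\OO(G_{\bg})^T=\OO[\ker w_{\bg}].
\end{equation}

Fix a tuple $\bs=(\sigma_1,\dots,\sigma_d)$ of representatives for
$\Gamma/\Gamma_E$. The homomorphism $w_{\bs}:M^d\to I_\Delta M$ is surjective.
Choose $\bfb_1,\dots,\bfb_s\in M^d$, $\bfb_j=(b_{j1},\dots,b_{jd})$, whose
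images form a basis of $I_\Delta M$, and put
\[
u_j=e_{\bfb_j}\in\OO(G_{\bs})^\times,\qquad u=(u_1,\dots,u_s).
\]
We also view $u_j$ as a function on $G_{(\bs,\bg)}=G_{\bs}\times G_{\bg}$
through the first projection.

\begin{lem}\label{laurent}
For every $n\ge0$ and $\bg\in\Gamma^n$, the ring $\OO(G_{(\bs,\bg)})$ is a
Laurent polynomial ring over $\OO(G_{(\bs,\bg)})^T$ in the variables
$u_1,\dots,u_s$.
\end{lem}

\begin{proof}
The map $w_{(\bs,\bg)}:M^{d+n}\to I_\Delta M$ sends the elements $(\bfb_j,0)$
to a basis. Hence
$M^{d+n}=\ker w_{(\bs,\bg)}\oplus\bigoplus_{j}\ZZ\,(\bfb_j,0)$. Pass to group
algebras and use \eqref{invariants}.
\end{proof}

\section{\texorpdfstring{Lafforgue's $G$-pseudocharacters}{Lafforgue's G-pseudocharacters}}
\label{sec_pc}

Call a map $\alpha:G^n\to G^l$, where $n,l\ge1$, \emph{elementary} if it is of
one of the forms
\[
(x_1,\dots,x_n)\mapsto(x_{\zeta(1)},\dots,x_{\zeta(l)}),\qquad
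(x_1,\dots,x_n)\mapsto(x_1,\dots,x_{n-2},x_{n-1}x_n),
\]
with $\zeta:\{1,\dots,l\}\to\{1,\dots,n\}$ arbitrary. The same formula defines
a map $\Gamma^n\to\Gamma^l$, again denoted by $\alpha$. In these terms the
definition used in \cite{quast, PQ} reads as follows.

\begin{defi}\label{def_pc}
A \emph{$G$-pseudocharacter} over an $\OO$-algebra $A$ is a family $\Theta$ of
$\OO$-algebra homomorphisms $\Theta_n:\OO(G^n)^T\to\Map(\Gamma^n,A)$, $n\ge1$,
such that
\begin{equation}\label{axiom}
\Theta_n(f\circ\alpha)(\bg)=\Theta_l(f)(\alpha(\bg))
\end{equation}
for all elementary $\alpha:G^n\to G^l$, all $f\in\OO(G^l)^T$ and all
$\bg\in\Gamma^n$. It is \emph{continuous} if all the functions $\Theta_n(f)$
are. The pseudocharacter $\Theta_\rho$ of a representation $\rho$ is given by
$(\Theta_\rho)_n(f)(\bg)=f(\rho(\bg))$, where $\rho$ is applied coordinatewise.
\end{defi}

Let $\epsilon_\gamma\in\OO(G)^T$ be the characteristic function of $G_\gamma$.
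We call $\Theta$ \emph{admissible} if the idempotent
$\Theta_1(\epsilon_\gamma)(\gamma)\in A$ equals $1$ for all $\gamma\in\Gamma$.
A representation $\rho$ is admissible if and only if $\Theta_\rho$ is. Since a
local ring has no idempotents other than $0$ and $1$, all deformations of
$\Thetabar$, including $\Theta^u$, are admissible.

If $\Theta$ is admissible then \eqref{axiom}, applied to the projections
$G^n\to G$, shows that $f\mapsto\Theta_n(f)(\bg)$ sends the characteristic
function of $G_{\bg}$ to $1$. This homomorphism therefore factors through the
direct factor $\OO(G_{\bg})^T$ of $\OO(G^n)^T$.

For an admissible representation $\rho:\Gamma\to G(A)$ we write
$u(\rho)=u(\rho(\bs))\in(A^\times)^s$.

\begin{prop}\label{key}
For every $\OO$-algebra $A$ the map $\rho\mapsto(\Theta_\rho,u(\rho))$ is a
bijection
\[
\left\{\begin{array}{c}\text{admissible representations}\\
\Gamma\to G(A)\end{array}\right\}
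\longrightarrow
\left\{\begin{array}{c}\text{admissible}\\
G\text{-pseudocharacters over }A\end{array}\right\}\times(A^\times)^s,
\]
natural in $A$. If $A\in\Aa_\OO$, then $\rho$ is continuous if and only if
$\Theta_\rho$ is.
\end{prop}

\begin{proof}
Naturality is clear. Fix $(\Theta,a)$ in the target. By Lemma~\ref{laurent},
for each $n\ge0$ and $\bg\in\Gamma^n$ there is a unique point
$P(\bg)\in G_{(\bs,\bg)}(A)$ such that
\begin{equation}\label{point}
u(P(\bg))=a,\qquad f(P(\bg))=\Theta_{d+n}(f)(\bs,\bg)
\quad\text{for all } f\in\OO(G^{d+n})^T .
\end{equation}
If $\rho$ maps to $(\Theta,a)$, then $P(\gamma)=(\rho(\bs),\rho(\gamma))$ for
all $\gamma\in\Gamma$. This proves injectivity.

For surjectivity, define $\rho(\gamma)\in G_\gamma(A)$ to be the last
coordinate of $P(\gamma)$, and let $y\in G_{\bs}(A)$ be the point attached to
the empty tuple. Suppose that $\alpha$ is an elementary map which leaves the
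first $d$ coordinates unchanged, and write $\alpha(\bs,\bg)=(\bs,\bg')$. By
\eqref{axiom}, the point $\alpha(P(\bg))\in G_{(\bs,\bg')}(A)$ satisfies the
conditions \eqref{point} for $\bg'$. Hence
\[
\alpha(P(\bg))=P(\bg').
\]
We apply this to three kinds of maps.
\begin{enumerate}
\item The maps which delete some of the last $n$ coordinates give
$P(\bg)=(y,\rho(\bg))$ for all $\bg$.
\item The map $G^{d+2}\to G^{d+1}$ which multiplies the last two coordinates
then gives $\rho(\gamma_1)\rho(\gamma_2)=\rho(\gamma_1\gamma_2)$. So $\rho$ is
an admissible representation.
\item The diagonal $G^d\to G^{2d}$ gives $(y,y)=P(\bs)=(y,\rho(\bs))$. So
$u(\rho)=u(y)=a$.
\end{enumerate}
Finally, let $q:G^{d+n}\to G^n$ delete the first $d$ coordinates. For
$f\in\OO(G^n)^T$ we obtain from \eqref{point} and \eqref{axiom} that
\[
f(\rho(\bg))=(f\circ q)(P(\bg))=\Theta_{d+n}(f\circ q)(\bs,\bg)
=\Theta_n(f)(\bg).
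\]
Thus $\Theta_\rho=\Theta$.

If $\rho$ is continuous then so is $\Theta_\rho$. Conversely, a character
$m\in M$ of $T$, extended by zero to $G$, lies in $\OO(G)^T$, and
$(\Theta_\rho)_1(m)(\gamma)=\rho(\gamma)(m)$ for $\gamma\in\Gamma_E$. So if
$\Theta_\rho$ is continuous then $\rho$ is continuous on the open subgroup
$\Gamma_E$, and hence on $\Gamma$.
\end{proof}

\section{\texorpdfstring{Normalised $1$-cocycles}{Normalised 1-cocycles}}
\label{sec_Z1}

For a discrete abelian group $V$, written additively in this section, let
$Z^1(V)$ be the group of continuous $1$-cocycles $\Gamma\to\Hom(M,V)$. Define
\[
\lambda:Z^1(V)\to V^s,\quad
\lambda(\Phi)=\Bigl(\,\sum_{i=1}^d\Phi(\sigma_i)(b_{ji})\Bigr)_{1\le j\le s},
\qquad Z^1_0(V)=\ker\lambda .
\]
Each $\tau\in\Hom(I_\Delta M,V)$ gives a cocycle $\partial\tau\in Z^1(V)$ by
$(\partial\tau)(\gamma)(m)=\tau(m-\gamma^{-1}m)$, and
$\lambda(\partial\tau)=(\tau(w_{\bs}(\bfb_j)))_j$. Since the $w_{\bs}(\bfb_j)$
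form a basis of $I_\Delta M$, the map $\lambda\circ\partial$ is bijective.
Therefore
\begin{equation}\label{splitting}
Z^1(V)=Z^1_0(V)\oplus\im\partial .
\end{equation}

Recall that $W=\Hom(M,\Qp/\Zp)$, and let $N$ be the abelian pro-$p$ group
$H^1(\Gamma,W)^\vee$. If $V$ is a finite abelian $p$-group and
$\Phi\in Z^1(V)$, we let $\psi_\Phi:N\to V$ be the Pontryagin dual of the map
$V^\vee\to H^1(\Gamma,W)$, $\chi\mapsto[\chi\circ\Phi]$.

\begin{prop}\label{cocycles}
For finite abelian $p$-groups $V$, the map $\Phi\mapsto\psi_\Phi$ is an
isomorphism $Z^1_0(V)\cong\Hom^{\cont}(N,V)$, natural in $V$.
\end{prop}

\begin{proof}
Every homomorphism $I_\Delta M\to\Qp/\Zp$ extends to $M$. So for the group
$\Qp/\Zp$ the image of $\partial$ consists exactly of the coboundaries, and
\eqref{splitting} shows that $Z^1_0(\Qp/\Zp)\to H^1(\Gamma,W)$ is an
isomorphism. It remains to see that the natural map
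\[
Z^1_0(V)\to\Hom(V^\vee,Z^1_0(\Qp/\Zp)),\qquad
\Phi\mapsto(\chi\mapsto\chi\circ\Phi),
\]
is bijective. Both sides commute with finite direct sums in $V$, and for
$V=p^{-n}\Zp/\Zp$ both are the subgroup of $Z^1_0(\Qp/\Zp)$ killed by $p^n$.
\end{proof}

\section{Duality and rank calculations}\label{sec_duality}

We use two standard theorems.
\begin{itemize}
\item \emph{Local Tate duality} \cite[Chapter II, \S5.2]{serre_gc}. For a
finite $\Gamma$-module $B$ and $0\le i\le2$, the group $H^i(\Gamma,B)$ is
finite, and
$H^i(\Gamma,B)^\vee\cong H^{2-i}(\Gamma,\Hom(B,\overline F^\times))$
functorially in $B$.
\item \emph{Local reciprocity} \cite[Chapter VII, \S2]{NSW}. The Artin map
induces a $\Delta$-equivariant isomorphism
$\varprojlim_n E^\times/(E^\times)^{p^n}\cong\Gamma_E^{\abp}$.
\end{itemize}

\begin{prop}\label{duality}
We have $H^2(\Gamma,W)=0$ and $N\cong(\Gamma_E^{\abp}\otimes M)^\Delta$.
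\end{prop}

\begin{proof}
The module $W$ is the union of the finite modules $W[p^n]$, and
$\Hom(W[p^n],\overline F^\times)=\mu_{p^n}(\overline F)\otimes M$. Hence
\[
H^i(\Gamma,W)^\vee\cong
\varprojlim_n H^{2-i}(\Gamma,\mu_{p^n}(\overline F)\otimes M),
\]
where the transition maps are induced by raising to the $p$-th power. Let $p^a$
be the order of the finite group $\mu_{p^\infty}(E)$. In the inverse system
$C_n=\mu_{p^n}(E)\otimes M$, all the maps $C_{n+a}\to C_n$ are zero. Therefore
$\varprojlim_n H^j(\Delta,C_n)=0$ for all $j\ge0$. The case $j=0$ gives
$H^2(\Gamma,W)=0$.

Since $M$ is free and $\Gamma_E$ acts trivially on it, Kummer theory turns the
inflation--restriction sequence into
\begin{multline*}
0\to H^1(\Delta,C_n)\to H^1(\Gamma,\mu_{p^n}(\overline F)\otimes M)\\
\to\bigl(E^\times/(E^\times)^{p^n}\otimes M\bigr)^\Delta\to H^2(\Delta,C_n).
\end{multline*}
All terms are finite, so the inverse limit is exact, and its outer terms
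vanish. The two middle terms become $N$ and, by local reciprocity,
$(\Gamma_E^{\abp}\otimes M)^\Delta$.
\end{proof}

\begin{lem}\label{rank}
The $\Zp$-module $(\Gamma_E^{\abp}\otimes M)^\Delta$ is isomorphic to
$\mu\times\Zp^r$.
\end{lem}

\begin{proof}
Let $\pp_E$ be the maximal ideal of the ring of integers of $E$. Local
reciprocity and the valuation give an exact sequence of $\Zp[\Delta]$-modules
\[
0\to1+\pp_E\to\Gamma_E^{\abp}\to\Zp\to0 .
\]
Thus $\Gamma_E^{\abp}$ is finitely generated over $\Zp$, with torsion subgroup
$\mu_{p^\infty}(E)$. As $M$ is free, $(\Gamma_E^{\abp}\otimes M)^\Delta$ is
finitely generated with torsion subgroup $\mu$. The logarithm and the normal
basis theorem give isomorphisms of $\Qp[\Delta]$-modules
\[
\Gamma_E^{\abp}\otimes_{\Zp}\Qp\cong E\oplus\Qp
\cong\Qp[\Delta]^{[F:\Qp]}\oplus\Qp .
\]
The spaces $(\Qp[\Delta]\otimes M)^\Delta$ and $(\Qp\otimes M)^\Delta$ have
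dimensions $\rank_{\ZZ}M$ and $\rank_{\ZZ}M_\Delta$ respectively, so the rank
is $r$.
\end{proof}

\section{Galois deformations}\label{sec_def}

For a local $\OO$-algebra $A$, the kernel of $G(A)\to G(A/\mm_A)$ lies in
$T(A)$, and so equals $\Hom(M,1+\mm_A)$. We use this without further mention.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Obar$ be the valuation ring of an algebraic closure of $L$, and give
$U=1+\mm_{\Obar}$ the discrete topology and the trivial action of $\Gamma$. By
the Teichm\"uller decomposition, $U$ is a direct factor of the divisible group
$\Obar^\times$. Its torsion subgroup consists of the $p$-power roots of unity,
and is isomorphic to $\Qp/\Zp$. The quotient $Q$ of $U$ by its torsion subgroup
is thus a $\QQ$-vector space, and there is an exact sequence of discrete
$\Gamma$-modules
\[
0\to W\to\Hom(M,U)\to\Hom(M,Q)\to0 .
\]
A profinite group has no higher cohomology with coefficients in a discrete
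$\QQ$-vector space. So Proposition~\ref{duality} gives
$H^2(\Gamma,\Hom(M,U))=0$.

The map $(\gamma,\gamma')\mapsto g_\gamma g_{\gamma'}g_{\gamma\gamma'}^{-1}$ is
a locally constant $2$-cocycle with values in $\Hom(M,U)$. Hence there is a
locally constant $\beta:\Gamma\to\Hom(M,U)$ such that
\[
g_\gamma g_{\gamma'}g_{\gamma\gamma'}^{-1}
=\beta(\gamma)\cdot\gamma\beta(\gamma')\cdot\beta(\gamma\gamma')^{-1}.
\]
This identity says that $\rho(\gamma)=\beta(\gamma)^{-1}g_\gamma$ is a
homomorphism $\Gamma\to G(\Obar)$. It lifts $\rhobar$ and is locally constant.
Its image is therefore finite, and lies in $G(\OO')$ for the ring of integers
$\OO'$ of a finite extension of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For an $\Rps$-algebra $A$, Proposition~\ref{key} shows that $u$ is a natural
bijection $\Xgen(A)\to(A^\times)^s$. This computes $\Agen$.

Now let $A\in\Aa_\OO$. We have $u(\rhobar)=(1,\dots,1)$, because $g_\gamma$
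lifts $\rhobar(\gamma)$. By Proposition~\ref{key} over $k$, an admissible
$\rho:\Gamma\to G(A)$ reduces to $\rhobar$ if and only if $\Theta_\rho$ reduces
to $\Thetabar$ and $u(\rho)\in(1+\mm_A)^s$. The same proposition over $A$ then
gives a natural bijection
\begin{equation}\label{product}
\Dsq(A)\to\Dps(A)\times(1+\mm_A)^s,\qquad\rho\mapsto(\Theta_\rho,u(\rho)).
\end{equation}
Hence $\Rsq\cong\Rps\br{t_1,\dots,t_s}$, with $t_j=u_j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\rho_0:\Gamma\to G(\OO)$ be a continuous lift of $\rhobar$ and let
$A\in\Aa_\OO$. For a map $\Phi:\Gamma\to T(A)$, the pointwise product
$\Phi\rho_0$ is a homomorphism if and only if $\Phi$ is a cocycle. So
$\Phi\mapsto\Phi\rho_0$ is a bijection $Z^1(1+\mm_A)\to\Dsq(A)$. By the
definitions of $u$ and $\lambda$,
\[
u(\Phi\rho_0)=\lambda(\Phi)\,u(\rho_0).
\]
Thus $Z^1_0(1+\mm_A)$ corresponds to the set of $\rho\in\Dsq(A)$ with
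$u(\rho)=u(\rho_0)$, which maps bijectively onto $\Dps(A)$ by \eqref{product}.
As $1+\mm_A$ is a finite abelian $p$-group, Proposition~\ref{cocycles} yields
natural bijections
\begin{equation}\label{characters}
\Dps(A)\cong Z^1_0(1+\mm_A)\cong\Hom^{\cont}(N,1+\mm_A).
\end{equation}
The last functor is pro-represented by $\OO\br{N}$. Finally,
$N\cong(\Gamma_E^{\abp}\otimes M)^\Delta\cong\mu\times\Zp^r$ by
Proposition~\ref{duality} and Lemma~\ref{rank}, so that
$\OO\br{N}\cong\OO[\mu]\br{x_1,\dots,x_r}$. The description of $\Rsq$ follows
from Theorem~\ref{thmB}.
\end{proof}

We now drop the standing assumption on $G$ and assemble the results in the form
of \cite[Theorem 9.3]{PQ}. The definitions of $\pi$, $E$, $\Delta$ and of
admissible representations still make sense, as $(G/G^0)(k)=(G/G^0)(\OO)$.

\begin{thm}\label{main}
Let $G$ be any generalised torus over $\OO$ and let $\rhobar:\Gamma_F\to G(k)$
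be a continuous representation. The ring of integers $\OO'$ of a suitable
finite extension of $L$ satisfies:
\begin{enumerate}
\item $G^0$ is split and $G/G^0$ is constant over $\OO'$;
\item there is an admissible representation $\Gamma_F\to G(\OO')$.
\end{enumerate}
For every $\OO'$ satisfying $(1)$ and $(2)$, with $M$ the character lattice of
$G^0_{\OO'}$ and $r$, $s$, $\mu$ as in the introduction, we have isomorphisms
of $\OO'$-algebras:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Rps\otimes_\OO\OO'\cong\OO'\br{(\Gamma_E^{\abp}\otimes M)^\Delta}
\cong\OO'[\mu]\br{x_1,\dots,x_r}$;
\item $\Agen\otimes_\OO\OO'\cong
(\Rps\otimes_\OO\OO')[t_1^{\pm1},\dots,t_s^{\pm1}]$;
\item $\Rsq\otimes_\OO\OO'\cong(\Rps\otimes_\OO\OO')\br{t_1,\dots,t_s}
\cong\OO'[\mu]\br{z_1,\dots,z_{r+s}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) holds over a finite unramified extension, and by
Theorem~\ref{thmA} condition (2) holds over a further finite extension.

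Let $\OO'$ satisfy (1) and (2). We first check that the three rings commute
with base change to $\OO'$. Invariants commute with flat base change, so
$G$-pseudocharacters and $G_{\OO'}$-pseudocharacters over an $\OO'$-algebra are
the same thing. For $A\in\Aa_{\OO'}$, let $A_0\in\Aa_\OO$ be the subring of
elements with residue in $k$. Every deformation of $\rhobar$ or $\Thetabar$ to
$A$ is defined over $A_0$, and every local $\OO$-algebra homomorphism from
$\Rsq$ or $\Rps$ to $A$ lands in $A_0$. Hence $\Rsq\otimes_\OO\OO'$ and
$\Rps\otimes_\OO\OO'$ are the deformation rings for $G_{\OO'}$. The
corresponding statement for $\Agen$ then follows from its definition. We may
thus take $\OO'=\OO$.

Let $\rho_1:\Gamma\to G(\OO)$ be admissible. The representation supplied by
Theorem~\ref{thmA} is continuous, and in fact every $\rho_1$ is. Indeed,
$\Gamma$ is prosoluble and topologically finitely generated
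\cite[Theorem 7.4.1]{NSW}, every subgroup of finite index in such a group is
open \cite{segal}, and the groups $G(\OO/\varpi^n)$ are finite. (These two
references serve only to cover the absence of the word ``continuous'' in (2).)

Write $\rhobar=\overline\Phi\cdot(\rho_1\bmod\varpi)$, where
$\overline\Phi\in Z^1(k^\times)$. Composing $\overline\Phi$ with the
Teichm\"uller homomorphism $k^\times\to\OO^\times$ gives a locally constant
cocycle $\Phi:\Gamma\to T(\OO)$, and $\Phi\rho_1$ is a continuous lift of
$\rhobar$. Parts (3), (4) and (5) now follow from Theorems~\ref{thmB}
and~\ref{thmC}.
\end{proof}

The description of the irreducible components in \cite[Section 9]{PQ} is also
recovered.

\begin{cor}
Suppose that $(1)$ and $(2)$ hold over $\OO$ and that $\OO$ contains all
$|\mu|$-th roots of unity. Then the sets of irreducible components of $\Rps$,
$\Rsq$ and $\Agen$ are in natural bijection, and the group
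$\mathrm X(\mu)=\Hom(\mu,\OO^\times)$ acts on them canonically and simply
transitively. Each component of $\Rps$ or $\Rsq$ is formally smooth over $\OO$.
\end{cor}

\begin{proof}
The components of $\OO\br{N}$ are given by the quotients
\[
\OO\br{N}\otimes_{\OO[\mu],\chi}\OO\cong\OO\br{x_1,\dots,x_r},
\qquad\chi\in\mathrm X(\mu).
\]
In view of Theorem~\ref{main}, we only have to show that the resulting
labelling of the components of $\Rps$ is independent of the choices up to
translation in $\mathrm X(\mu)$.

Twisting $\rho\in\Dsq(A)$ by a cocycle $\partial\tau$ multiplies
$e_{\bfm}(\rho(\bg))$ by $\tau(w_{\bg}(\bfm))$, so by \eqref{invariants} it
does not change $\Theta_\rho$. Moreover, $\psi_{\partial\tau}$ is trivial. It
follows from \eqref{splitting} that \eqref{characters} sends
$\Theta_{\Phi\rho_0}$ to $\psi_\Phi$ for every $\Phi\in Z^1(1+\mm_A)$. Thus
\eqref{characters} depends only on $\rho_0$. Since $\Phi\mapsto\psi_\Phi$ is a
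homomorphism, a change of $\rho_0$ multiplies \eqref{characters} by a fixed
character $N\to1+\varpi\OO$. This translates the labels by the restriction of
that character to $\mu$.
\end{proof}

\end{document}
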